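\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\def\A{\mathfrak{A}}
\def\C{\mathbb{C}}
\def\one{\mathbf{1}}
\def\even{{\rm even}}
\def\odd{{\rm odd}}
\def\K{\mathcal{K}}
\def\I{\mathcal{I}}
\def\eps{\varepsilon}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\renewcommand{\thesection}{\Roman{section}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Reflection Positivity on the Even Algebra]{Reflection Positivity on the Even Algebra of Majoranas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which couplings across a reflection plane make a Gibbs state of Majoranas reflection positive on the even algebra, whatever the interaction within each half of the lattice. Positivity at a single temperature is equivalent to a semidefiniteness condition on the couplings, provided that they are few-body or involve at most two thirds of the sites, up to an additive constant. The fraction two thirds is optimal: beyond it we prove reflection positivity at all temperatures for open sets of indefinite couplings.
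\end{abstract}

\maketitle

\section{Introduction}
This paper gives necessary and sufficient conditions for the inequality
\be\label{eq:RP}
0\leqslant\Tr\big(A\,\vartheta(A)\,e^{-\beta H}\big)\,,\qquad H=H_-+H_0+\vartheta(H_-)\,,
\ee
where $A$ is an even function of the $N$ Majoranas on one side of a reflection $\vartheta$. Jaffe and Pedrocchi \cite[Theorem 3]{JP} proved \eqref{eq:RP} for arbitrary $H_-$, when the couplings in $H_0$ are diagonal and obey certain sign rules. We ask for which $H_0$ their conclusion holds.

In \S\ref{sec:H} we arrange the couplings into two real symmetric matrices $J^\even$ and $J^\odd$. Our main result is Theorem~\ref{thm:main} of \S\ref{sec:main}. It states that \eqref{eq:RP} holds at one given $\beta>0$ for all $H_-$, if and only if
\be\label{eq:S}
J^\even\geqslant0\,,\qquad\text{and}\qquad J^\odd\geqslant0\ \text{ or }\ J^\odd\leqslant0\,.
\ee
Here we assume either that $H_0$ involves $n$ sites on each side with $N\geqslant3\lfloor n/2\rfloor+7$, or that each term of $H_0$ has degree at most $N/30$ on each side.

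One would like to drop this assumption, but the statement then becomes false. In \S\ref{sec:RP} we prove \eqref{eq:RP} under a condition weaker than \eqref{eq:S}. In \S\ref{sec:indef} we verify it for indefinite couplings whenever $n\leqslant N\leqslant\frac32n-4$, so the factor $\frac32$ is sharp. One would also like a criterion for one fixed $H_-$. In \S\ref{sec:fixed} we show that \eqref{eq:S} is such a criterion for bilinear couplings and for periodic interactions of finite range, and that no criterion by polynomial inequalities exists in general.

Reflection positivity goes back to Osterwalder and Schrader \cite{OS}. Its use for quantum lattice systems was developed in \cite{DLS,FILS,Lieb}, and \cite{CJLP} applies the Majorana version to vortex loops. The closest earlier result is due to Jaffe and Janssens \cite[Theorem 1.1]{JJ}; see \cite{JJ2,JL} for extensions to other graded algebras. For an even, reflection-invariant $H$, they show that a twisted form of \eqref{eq:RP} holds on the \emph{full} half-algebra for \emph{all} $\beta>0$, exactly when the coupling matrix is positive semidefinite. Their two choices of twist give the two signs in \eqref{eq:S}, so the sufficiency of \eqref{eq:S} is their result.

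Their converse uses odd observables and the limit $\beta\to0$, and neither is available in Theorem~\ref{thm:main}. Even observables detect $J^\odd$ only at second order, where $J^\even$ can mask it. We use the freedom in $H_-$ instead, and confine each half of the system to a subspace on which the couplings are weak and have a prescribed form. The construction of these subspaces borrows from quantum error correction \cite{KL,CS,BLT}.

\section{Definitions and Basic Properties}
Let $\Lambda=\Lambda_-\cup\Lambda_+$ be a disjoint union with $|\Lambda_\pm|=N$, and let $\vartheta$ be an involution that exchanges the two halves. The algebra $\A$ has self-adjoint generators $c_j$, $j\in\Lambda$, with $\{c_i,c_j\}=2\delta_{ij}$. The reflection acts as the anti-linear $*$-automorphism with $\vartheta(c_j)=c_{\vartheta j}$. We write $\A(\Gamma)$ for the subalgebra generated by the sites in $\Gamma$, and $\A_\pm=\A(\Lambda_\pm)$. The normalized trace $\tau=2^{-N}\Tr$ vanishes on every non-trivial monomial.

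For $I=\{i_1<\dots<i_l\}\subset\Lambda_-$, put
\be
B_I=i^{\,l(l-1)/2}\,c_{i_1}\cdots c_{i_l}\,.
\ee
These monomials form a self-adjoint basis of $\A_-$, with $\tau(B_IB_{I'})=\delta_{II'}$. We call $I$ even or odd according to the parity of $|I|$.

If $A,A'\in\A_-$ have the same parity $\kappa\in\{0,1\}$, let $A\circ\vartheta(A')=i^\kappa A\,\vartheta(A')$. This is the twisted product of \cite{JJ}. Odd elements on opposite sides anticommute, and therefore
\be\label{eq:rules}
\begin{aligned}
\big(A\circ\vartheta(A')\big)\big(D\circ\vartheta(D')\big)&=(AD)\circ\vartheta(A'D')\,,\\
\tau\big(A\circ\vartheta(A')\big)&=\tau(A)\,\overline{\tau(A')}\,.
\end{aligned}
\ee

\section{Hamiltonians}\label{sec:H}
Every even, self-adjoint, reflection-invariant $H\in\A$ can be written as in \eqref{eq:RP}, with $H_-=H_-^*\in\A_-^\even$ and
\be\label{eq:H0}
H_0=-\sum_{I,I'\neq\varnothing}J_{II'}\,B_I\circ\vartheta(B_{I'})\,.
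\ee
The matrix $J$ is real and symmetric, and it only connects sets of equal parity. Thus $J=J^\even\oplus J^\odd$, and correspondingly $H_0=H_0^\even+H_0^\odd$. For a complex vector $u$ we write
\[
J(u)=\sum_{I,I'}J_{II'}\,u_I\,\overline{u_{I'}}\,.
\]
We say that $H$ is \emph{reflection positive at $\beta$} if \eqref{eq:RP} holds for all $A\in\A_-^\even$. The phrase ``every $H_-$'' means every self-adjoint $H_-\in\A_-^\even$.

\smallskip\noindent\textbf{Remark:} The hypothesis of \cite{JP} is \eqref{eq:S} for a diagonal matrix $J$. The coupling constants in that paper are $-J_{II}$.

\smallskip\noindent\textbf{The Size of the Coupling:} A set $I$ \emph{occurs} in $H_0$ if $J_{II'}\neq0$ for some $I'$. We denote by $n$ the cardinality of the union of the sets that occur, and by $p$ the largest cardinality of one of them.

\section{Reflection Positivity}\label{sec:RP}
Let $\K$ be the set of finite sums of elements $A\,\vartheta(A)$ with $A\in\A_-^\even$.

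\begin{prop}\label{prop:cone}
The set $\K$ is a closed convex cone, stable under products. An element $R$ in the span of $\A_-^\even\A_+^\even$ belongs to $\K$ if and only if $\tau(Y\vartheta(Y)R)\geqslant0$ for all $Y\in\A_-^\even$.
\end{prop}
\begin{proof}
Stability under products follows from \eqref{eq:rules}. Expand $R=\sum r_{II'}B_I\vartheta(B_{I'})$ over even sets. Then $R\in\K$ exactly when $r$ is positive semidefinite. For $Y=\sum y_IB_I$ one has $\tau(Y\vartheta(Y)R)=\sum r_{II'}\,y_I\overline{y_{I'}}$.
\end{proof}

The usual argument \cite{DLS,FILS,JP,JJ} requires each interaction term to be positive on its own. On the even algebra, the odd terms need only be positive in pairs.

\begin{thm}[\bf Pair Criterion]\label{thm:pair}
Let $J^\even\geqslant0$. Suppose that for all $A,Y\in\A_-^\even$, the numbers $T_{IK}=\tau(YB_IAB_K)$ satisfy
\be\label{eq:pair}
\sum_{I,I',K,K'\ \odd}J_{II'}\,J_{KK'}\,T_{IK}\,\overline{T_{I'K'}}\geqslant0\,.
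\ee
Then $H$ is reflection positive for every $H_-$ and every $\beta>0$. In particular, this holds under \eqref{eq:S}.
\end{thm}
\begin{proof}
Let $G=H-H_0^\odd$. Since $-H_0^\even\in\K$, the product formula
\[
e^{-tG}=\lim_{l\to\infty}\Big(\big(\one-tH_0^\even/l\big)\,e^{-tH_-/l}\,\vartheta(e^{-tH_-/l})\Big)^l
\]
gives $e^{-tG}\in\K$ for $t\geqslant0$. By \eqref{eq:rules}, the sum in \eqref{eq:pair} equals
\[
\tau\big(Y\vartheta(Y)\,H_0^\odd\,A\vartheta(A)\,H_0^\odd\big)\,.
\]
Proposition~\ref{prop:cone} therefore gives $H_0^\odd\,\K\,H_0^\odd\subset\K$. Consider the norm-convergent Dyson series
\be\label{eq:Dyson}
e^{-\beta H}=\sum_{l\geqslant0}(-1)^l\!\!\int\limits_{\substack{t_0+\dots+t_l=\beta\\ t_j\geqslant0}}\!\! e^{-t_0G}H_0^\odd e^{-t_1G}\cdots H_0^\odd e^{-t_lG}\,dt\,.
\ee
A term with odd $l$ is odd in the Majoranas of $\Lambda_-$, so it does not contribute to \eqref{eq:RP}. For even $l$, the integrand is a product of factors $e^{-tG}$ and $H_0^\odd e^{-tG}H_0^\odd$, so it lies in $\K$. This proves \eqref{eq:RP}.

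If $J^\odd$ is semidefinite of either sign, then $J^\odd\otimes J^\odd\geqslant0$, which implies \eqref{eq:pair}.
\end{proof}

\section{The Main Result}\label{sec:main}
\begin{thm}[\bf Characterization]\label{thm:main}
Let $H_0$ have the form \eqref{eq:H0}, and assume that
\[
\text{\rm(i)}\quad N\geqslant3\lfloor n/2\rfloor+7\,,\qquad\text{or}\qquad\text{\rm(ii)}\quad N\geqslant30\,p\,.
\]
Then the following are equivalent.
\begin{itemize}
\item[(a)] The couplings satisfy \eqref{eq:S}.
\item[(b)] $H$ is reflection positive for every $H_-$ and every $\beta>0$.
\item[(c)] There is one $\beta>0$ at which $H$ is reflection positive for every $H_-$.
\end{itemize}
\end{thm}

\noindent\textbf{Remark:} Case (i) covers arbitrary couplings within a thin layer next to the plane. Case (ii) covers few-body couplings of any range, even if they involve every site. For any given $H_0$, one can satisfy (i) by adding sites. So with no assumption on $H_0$, condition \eqref{eq:S} is equivalent to reflection positivity at one fixed temperature on every lattice that contains $H_0$, for every $H_-$.

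\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem~\ref{thm:pair} shows that (a) implies (b), which implies (c). From now on we assume (c), fix the corresponding $\beta$, and take $H_0\neq0$.

In case (i), put $k=\lfloor n/2\rfloor$, and choose $\Gamma\subset\Lambda_-$ with $2k+1$ sites that contains every set occurring in $H_0$. Let $\I$ be the family of non-empty subsets of $\Gamma$. In case (ii), let $\I$ be the family of non-empty sets with at most $p$ elements. We regard $J$ as a matrix indexed by $\I$.

\begin{lem}\label{lem:compress}
Let $Q\in\A_-^\even$ be an orthogonal projection, and let $\lambda_I$ be real numbers that vanish for odd $I$. Put
\[
X_I=QB_IQ-\lambda_IQ\,,\qquad L=\sum J_{II'}\,X_I\circ\vartheta(X_{I'})\,.
\]
Then $\tau(Y\vartheta(Y)\,e^{\beta L})\geqslant0$ for every even $Y=QYQ\in\A_-$.
\end{lem}
\begin{proof}
The element $h=\sum J_{II'}\lambda_{I'}X_I$ is even and self-adjoint. Take $H_-=\mu(\one-Q)+h$. Then $H=\mu G+R$, where
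\[
G=(\one-Q)+(\one-\vartheta(Q))\geqslant0\,,\qquad R=h+\vartheta(h)+H_0\,.
\]
The projection onto the kernel of $G$ is $\widehat Q=Q\vartheta(Q)$. Expand $e^{-\beta H}$ in a Dyson series in $R$. For each $t>0$, the contraction $e^{-t\mu G}$ tends to $\widehat Q$ as $\mu\to\infty$. By dominated convergence,
\[
\lim_{\mu\to\infty}e^{-\beta H}=\widehat Q\,e^{-\beta\widehat QR\widehat Q}\,.
\]
Substitute $QB_IQ=X_I+\lambda_IQ$ in $\widehat QH_0\widehat Q$. As $J$ is real and symmetric, the cross terms cancel $h\,\vartheta(Q)+Q\,\vartheta(h)$. Hence $\widehat QR\widehat Q=-L-J(\lambda)\widehat Q$, and the claim follows from (c).
\end{proof}

Fix $\kappa\in\{0,1\}$, and let $u,v\in\C^\I$ be supported on sets of parity $\kappa$. Let $E\in\A_-^\even$ be a non-zero projection, let $\alpha>0$, and let $\lambda_I$ be as in Lemma~\ref{lem:compress}. A \emph{ladder} for $(u,v)$ is a family of elements $W_0,W_1,W_2\in\A_-$ of parities $0,\kappa,0$, depending on a small $\eps>0$. We require that $W_a^*W_b=\delta_{ab}E$, and that for all $I\in\I$,
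\begin{align}
W_a^*B_IW_b&=\delta_{ab}\,\lambda_IE+O(\eps)\,,\label{eq:L1}\\
W_2^*B_IW_0&=0\,,\label{eq:L2}\\
W_1^*B_IW_0&=\eps\,v_IE+O(\eps^2)\,,\label{eq:L3}\\
\tau(W_2^*B_IW_1)&=\eps\,\alpha\,u_I+O(\eps^2)\,.\label{eq:L4}
\end{align}

\begin{lem}\label{lem:test}
Suppose that $(u,v)$ has a ladder. If $\kappa=0$, then $J(u)\geqslant0$. If $\kappa=1$, then $J(u)J(v)\geqslant0$.
\end{lem}
\begin{proof}
Apply Lemma~\ref{lem:compress} to the even projection $Q=\sum_aW_aW_a^*$. By \eqref{eq:L1} we have $X_I=O(\eps)$, so $L=O(\eps^2)$. Note that $W_a^*X_IW_b=W_a^*B_IW_b$ for $a\neq b$.

If $\kappa=0$, take $Y=W_1W_2^*$. Then $\tau(Y)=0$ and $\tau(YX_I)=\eps\alpha u_I+O(\eps^2)$. By \eqref{eq:rules},
\[
0\leqslant\tau(Y\vartheta(Y)e^{\beta L})=\beta\alpha^2\eps^2J(u)+O(\eps^3)\,.
\]

If $\kappa=1$, take $Y=W_0W_2^*$. Then $\tau(Y)=0$, and \eqref{eq:L2} gives $\tau(YX_I)=0$ for all $I$. So the terms of order zero and one in $L$ vanish exactly. At second order,
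\[
\tau(YX_IX_K)=\sum_a\tau\big(W_2^*X_IW_a\,W_a^*X_KW_0\big)=\alpha\,\eps^2u_Iv_K+O(\eps^3)\,,
\]
since only $a=1$ contributes, again by \eqref{eq:L2}. Therefore
\[
0\leqslant\tau(Y\vartheta(Y)e^{\beta L})=\tfrac12\beta^2\alpha^2\eps^4J(u)J(v)+O(\eps^5)\,.\qedhere
\]
\end{proof}

To treat case (i), let $d=2^k$. Represent the $2k+1$ Majoranas of $\Gamma$ by anticommuting self-adjoint unitaries $\gamma_j$ on $\C^d$, and let $b_I$ be the image of $B_I$. Non-trivial even monomials in the $\gamma_j$ are traceless, and there are $d^2$ subsets of each parity. So the $b_I$ with $I$ even form an orthonormal basis of $M_d(\C)$ for the normalized trace $\tr=d^{-1}\Tr$. The same holds for the $b_I$ with $I$ odd.

\begin{lem}\label{lem:ladder1}
In case {\rm(i)}, the pair $(u,v)$ has a ladder if $\kappa=0$ and $v=0$. It also has one if $\kappa=1$ and $v_I=\langle\eta,b_I\xi\rangle$ for odd $I$, where $\xi,\eta\in\C^d$ and $\|\xi\|=1$. In both cases $u$ is arbitrary.
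\end{lem}
\begin{proof}
Let $r=2^{\lceil k/2\rceil}$, $r'=2^{\lfloor k/2\rfloor}$ and $s=4r$. The space $\C^s$ carries $m=2\lceil k/2\rceil+5$ anticommuting self-adjoint unitaries $\gamma'_l$. Since $2k+1+m\leqslant3k+7\leqslant N$, we can choose $m$ sites in $\Lambda_-\setminus\Gamma$. Represent the Majoranas of $\Gamma$ and of these sites on
\[
\mathcal V=\C^2\otimes\C^d\otimes\C^s\,,\qquad\text{by}\quad\sigma^x\otimes\gamma_j\otimes\one\quad\text{and}\quad\sigma^y\otimes\one\otimes\gamma'_l\,.
\]
Their number is $2\log_2\dim\mathcal V$, so this identifies a subalgebra of $\A_-$ with $\operatorname{End}\mathcal V$. Its grading is implemented by $\sigma^z\otimes\one\otimes\one$, and $B_I=(\sigma^x)^{|I|}\otimes b_I\otimes\one$.

Choose $U\in M_d(\C)$ with $\Tr(b_IU)=u_I$ for all $I$ of parity $\kappa$, where we set $u_\varnothing=0$. If $\kappa=0$, take any unit vector $\xi$, and $\eta=0$. Let $e_{jl}$, for $j\leqslant r$ and $l\leqslant r'$, be an orthonormal basis of $\C^d$. Since $3r+r'\leqslant s$, there is an orthonormal system in $\C^s$ consisting of vectors $f_{0j},f_{1j},f_{2j}$ for $j\leqslant r$, and $g_l$ for $l\leqslant r'$. Put
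\[
\psi_j=\sum_le_{jl}\otimes g_l\,,\qquad\phi_j=(U\otimes\one)\psi_j\,.
\]
Then for any $b\in M_d(\C)$,
\be\label{eq:trace}
\sum_j\langle\psi_j,(b\otimes\one)\phi_j\rangle=\Tr(bU)\,.
\ee
Let $|0\rangle,|1\rangle$ be the standard basis of $\C^2$. Define $w_a:\C^r\to\mathcal V$ by their $j$-th columns,
\begin{align*}
w_{0j}&=|0\rangle\otimes\xi\otimes f_{0j}\,,\\
w_{1j}&=|\kappa\rangle\otimes\big(\xi\otimes f_{1j}+\eps\,\eta\otimes f_{0j}+\sqrt\eps\,\phi_j\big)\,,\\
w_{2j}&=|0\rangle\otimes\big(\xi\otimes f_{2j}+\sqrt\eps\,\psi_j\big)\,,
\end{align*}
and let $w=(w_0,w_1,w_2):\C^{3r}\to\mathcal V$. Set $\lambda_I=\langle\xi,b_I\xi\rangle$ for even $I$, and $\lambda_I=0$ for odd $I$. The operator $B_I$ acts trivially on $\C^s$. So for all $I\subset\Gamma$, including $I=\varnothing$,
\[
w^*B_Iw=\lambda_I\one+\eps Z_I+O(\eps^2)\,,\qquad w_2^*B_Iw_0=0\,.
\]
The $r\times r$ blocks of $Z_I$ satisfy $Z_I^{10}=v_I\one$ and, by \eqref{eq:trace}, $\Tr Z_I^{21}=u_I$. Here $u_\varnothing=v_\varnothing=0$.

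Now pass to the isometry $\widehat w=w\,(w^*w)^{-1/2}$. It satisfies
\[
\widehat w^*B_I\widehat w=\lambda_I\one+\eps\,(Z_I-\lambda_IZ_\varnothing)+O(\eps^2)\,.
\]
The correction $\lambda_IZ_\varnothing$ changes neither the block $10$ nor the trace of the block $21$. The isometry $w_0$ is orthogonal to $w_1$ and $w_2$, so $\widehat w_0=w_0$. The maps $w_1$ and $w_2$ are mixed only if $\kappa=0$. In that case they have the same parity, and $w_1^*B_Iw_0=0$ as well. Thus the parities are preserved, and $\widehat w_2^*B_I\widehat w_0=0$ holds exactly.

The elements $W_a=\widehat w_aw_0^*$ form a ladder, with $E=w_0w_0^*$ and $\alpha=1/\dim\mathcal V$.
\end{proof}

\begin{lem}\label{lem:ladder2}
In case {\rm(ii)}, every pair $(u,v)$ has a ladder.
\end{lem}
\begin{proof}
Choose $P_0=\varnothing$ and $P_1\subset P_2\subset\Lambda_-$, with $|P_1|=2p+2-\kappa$ and $|P_2|=4p+4$. We claim that there is a non-zero even projection $E$ such that the elements $x_a=B_{P_a}E$ satisfy
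\be\label{eq:code}
x_a^*B_IB_{I'}x_b=\delta_{ab}\,\delta_{II'}\,E\,,\qquad\text{for }I,I'\in\I\cup\{\varnothing\}\,.
\ee
This is the error-correction condition \cite{KL} for a non-degenerate Majorana code \cite{BLT}. We obtain it by a Gilbert--Varshamov count, as in \cite{CS}.

The product $B_{P_a}B_IB_{I'}B_{P_b}$ is a multiple of $B_S$, where $S$ is the symmetric difference of the four sets. One has $S=\varnothing$ only if $a=b$ and $I=I'$, and always $|S|\leqslant6p+4<N$. Let $q=\lfloor(N-1)/2\rfloor$. The binary entropy of $1/15$ is less than $0.4$, and $N\geqslant30$. So the number of these sets $S$ is at most
\[
4\sum_{j\leqslant N/15}\binom Nj\leqslant2^{0.4N+2}\leqslant2^{N/2-1}\leqslant2^q\,.
\]

The even subsets of $\Lambda_-$ form a vector space over $\mathbb F_2$, with the alternating form $|K\cap K'|\bmod2$. Its radical is $\{\varnothing,\Lambda_-\}$ for even $N$, and is trivial for odd $N$. The quotient is a symplectic space of dimension $2q$. Choose a maximal isotropic subspace $\mathcal L$ uniformly at random, and call a non-empty $S$ as above \emph{missed} if $|S\cap K|$ is even for all $K\in\mathcal L$.

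If $N$ is even and $S$ is odd, then $S$ is not missed, because $\Lambda_-\in\mathcal L$. Otherwise we may take $S$ even, replacing it by its complement if necessary. It then defines a non-zero vector of the quotient, and it is missed exactly when this vector lies in the image of $\mathcal L$. The symplectic group is transitive on non-zero vectors, so this has probability $(2^q-1)/(2^{2q}-1)<2^{-q}$. Hence some $\mathcal L$ misses none of our sets.

The $B_K$ with $K\in\mathcal L$ are even and commute. Let $E$ be the projection onto one of their joint eigenspaces. Each non-empty $S$ above has $B_S$ anticommuting with some such $B_K$, so $EB_SE=0$. This proves \eqref{eq:code}.

Put $U=\sum u_IB_I$ and $V=\sum v_IB_I$, and define
\[
W_0=x_0\,,\qquad W_1=\frac{x_1+\eps V^*x_0}{\sqrt{1+\eps^2\|v\|^2}}\,,\qquad W_2=\frac{x_2+\eps U^*x_1}{\sqrt{1+\eps^2\|u\|^2}}\,.
\]
These have parities $0,\kappa,0$. The relation \eqref{eq:code} gives $W_a^*W_b=\delta_{ab}E$ and \eqref{eq:L1}--\eqref{eq:L4}, with $\lambda_I=0$ and $\alpha=\tau(E)$.
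\end{proof}

\noindent\textit{Completion of the proof of Theorem \ref{thm:main}.}
In case (ii), Lemmas~\ref{lem:test} and \ref{lem:ladder2} give $J(u)\geqslant0$ for all even $u$, and $J(u)J(v)\geqslant0$ for all odd $u$ and $v$. This is \eqref{eq:S}.

In case (i), Lemmas~\ref{lem:test} and \ref{lem:ladder1} give $J^\even\geqslant0$. Suppose that $J^\odd\neq0$. Then $M=\sum_{I,I'\,\odd}J_{II'}\,b_I\otimes\overline{b_{I'}}$ is non-zero. For $v$ as in Lemma~\ref{lem:ladder1},
\[
J(v)=\langle\eta\otimes\overline\eta,\,M\,(\xi\otimes\overline\xi)\rangle\,.
\]
The vectors $\xi\otimes\overline\xi$ span $\C^d\otimes\C^d$ by polarization, so some such $v$ has $J(v)\neq0$. Since $J(u)J(v)\geqslant0$ for every odd $u$, the matrix $J^\odd$ is semidefinite.
\end{proof}

\section{Indefinite Couplings}\label{sec:indef}
We now show that Theorem~\ref{thm:pair} reaches beyond \eqref{eq:S}. In the language of linear maps on matrices, \eqref{eq:pair} is a form of positivity for a tensor square. That property is known to be weaker than complete positivity; see \cite{MRW}.

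\begin{thm}[\bf Reflection Positivity for Indefinite Couplings]\label{thm:indef}
Let $J^\even\geqslant0$, and let $\Gamma\subset\Lambda_-$ have $2k+1$ sites. Suppose that $J^\odd$ is supported on subsets of $\Gamma$, where it has the form
\[
J_{II'}=g\,(\delta_{II'}+F_{II'})\,,\qquad g\in\mathbb R\,,\qquad t:=\sum_{I,I'}|F_{II'}|\leqslant\tfrac13\,2^{\,3k+1-N}\,.
\]
Then $H$ is reflection positive for every $H_-$ and every $\beta>0$.
\end{thm}

\noindent\textbf{Remark:} If $2k+1\leqslant N\leqslant3k-1$, then $t=\frac43$ is allowed. For example, one can take $J^\even=0$ and $J^\odd$ diagonal, with one entry $-\frac16$ and all other entries on $\Gamma$ equal to $1$. All nearby matrices $J^\odd$ on $\Gamma$ are allowed as well. They are indefinite, so neither \cite{JP} nor \cite{JJ} applies to them.

Taking $k=\lfloor(n-1)/2\rfloor$, we obtain such couplings on at most $n$ sites whenever $n\leqslant N\leqslant\frac32n-4$. Hence hypothesis (i) of Theorem~\ref{thm:main} is optimal up to the additive constant, for (b) as well as for (c). For each $n$, at most ten values of $N$ remain undecided. We do not claim that the constant $30$ in (ii) is optimal.

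\begin{proof}
We verify \eqref{eq:pair}, using the matrices $b_I\in M_d(\C)$ of \S\ref{sec:main}, with $d=2^k$. Below, $I$ and $K$ run over the odd subsets of $\Gamma$. Let $\ell=2^{N-2k-1}$, so the hypothesis reads $t\leqslant d/(3\ell)$.

Expand $Y=\sum_SY_SB_S$ and $A=\sum_SA_SB_S$ over the $\ell$ subsets $S$ of $\Lambda_-\setminus\Gamma$. Here $Y_S,A_S\in\A(\Gamma)$ have the parity of $S$. Only equal sets $S$ contribute to $T_{IK}$, and $B_S$ commutes with $B_IA_S$. On even elements of $\A(\Gamma)$, the trace $\tau$ agrees with $\tr$. Denoting the images of $Y_S,A_S$ in $M_d(\C)$ by $y_S,a_S$, we obtain
\[
T_{IK}=\sum_S\tr(y_S\,b_I\,a_S\,b_K)\,.
\]
Rewrite $\sum_Sy_S\otimes a_S$ as $\sum_jy_j\otimes a_j$, with at most $\ell$ terms and $\tr(a_ja_{j'}^*)=\delta_{jj'}$. Let $\|x\|_2^2=\tr(xx^*)$, so that $\|x\|\leqslant\sqrt d\,\|x\|_2$. The $b_K$ are an orthonormal basis, and $\sum_Ib_Ixb_I=d^2\tr(x)\one$. Therefore
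\[
\sum_K|T_{IK}|^2=\Big\|\sum_jy_jb_Ia_j\Big\|_2^2\,,\qquad\|T\|^2:=\sum_{I,K}|T_{IK}|^2=d^2\sum_j\|y_j\|_2^2\,.
\]
We also have $\|y_jb_Ia_j\|_2\leqslant\sqrt d\,\|y_j\|_2$ and $|\tr(y_jb_Ia_jb_K)|\leqslant\|y_j\|_2$. The Schwarz inequality in $j$ gives
\be\label{eq:rows}
\sum_K|T_{IK}|^2\leqslant\frac\ell d\,\|T\|^2\,,\qquad|T_{IK}|^2\leqslant\frac\ell{d^2}\,\|T\|^2\,.
\ee
Exchanging the roles of $y$ and $a$ gives the first bound for the columns of $T$ as well.

Now expand $(\one+F)\otimes(\one+F)$ in \eqref{eq:pair}. Estimate the two terms linear in $F$ by the row and column bounds, and the quadratic term by the second bound in \eqref{eq:rows}. The sum in \eqref{eq:pair} is real, and it is at least
\[
g^2\|T\|^2\Big(1-\frac{2t\ell}d-\frac{t^2\ell}{d^2}\Big)\geqslant g^2\|T\|^2\Big(1-\frac23-\frac1{9\ell}\Big)\geqslant0\,.\qedhere
\]
\end{proof}

\section{Individual Hamiltonians}\label{sec:fixed}
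In this section $H_-$ is fixed and the temperature varies, as in \cite{JJ}.

By a \emph{periodic interaction} we mean the following. Place a fixed number of Majoranas at each point of $(\mathbb Z+\frac12)\times\mathbb Z^{\nu-1}$, with $\nu\geqslant2$, and let $\vartheta$ reverse the first coordinate. Take a formal sum of even monomials of diameter at most $R$, which is self-adjoint and reflection invariant. Assume that it is invariant under one non-zero translation parallel to the plane. For a reflection-invariant box $\Lambda$, let $H_\Lambda$ be the sum of the terms inside $\Lambda$.

\begin{thm}[\bf Fixed Interactions]\label{thm:fixed}
\leavevmode
\begin{itemize}
\item[(a)] Let $p=1$, and fix any $H_-$. Then $H$ is reflection positive at all $\beta>0$ if and only if \eqref{eq:S} holds.
\item[(b)] For a periodic interaction, all $H_\Lambda$ are reflection positive at all $\beta>0$ if and only if \eqref{eq:S} holds in every box.
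\end{itemize}
If \eqref{eq:S} is violated, then positivity fails for all small $\beta$; in {\rm(b)} this happens in every sufficiently large box.
\end{thm}
\begin{proof}
Sufficiency follows from Theorem~\ref{thm:pair}.

(a) Suppose that $J$ has real orthonormal eigenvectors $u,v$ with $J(u)J(v)<0$. Let $U=\sum u_jc_j$ and $V=\sum v_jc_j$, and take
\[
Y=UV-\frac{\tau(UVe^{-\beta H_-})}{\tau(e^{-\beta H_-})}\,\one=UV+O(\beta)\,.
\]
In \eqref{eq:Dyson}, the term $l=0$ contributes $|\tau(Ye^{-\beta H_-})|^2=0$, and the term $l=1$ contributes zero by parity. Since $\tau(UVc_ic_j)=v_iu_j-u_iv_j$, the remaining terms give
\be\label{eq:second}
\tau\big(Y\vartheta(Y)e^{-\beta H}\big)=\beta^2J(u)J(v)+O(\beta^3)\,,
\ee
which is negative for small $\beta$.

(b) The coupling matrix of a box is a principal submatrix of that of any larger box. If $J(u)<0$ for an even $u$, take $Y=\sum u_IB_I$. As in \cite{JJ}, we find $\tau(Y\vartheta(Y)e^{-\beta H_\Lambda})=\beta J(u)+O(\beta^2)$, which is negative for small $\beta$.

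Suppose next that $J(u)J(v)<0$ for odd $u,v$. Put $U=\sum u_IB_I$ and $V=\sum v_IB_I$. The elements $M_1=U\circ\vartheta(U)$ and $M_2=V\circ\vartheta(V)$ are even and traceless, with
\[
\tau(M_1H_\Lambda)=-J(u)\,,\qquad\tau(M_2H_\Lambda)=-J(v)\,.
\]
By periodicity we may translate $V$ until the supports of $M_1$ and $M_2$ are more than $2R$ apart. Let $\Lambda$ contain both supports, and take $Y=UV$, so that $Y\vartheta(Y)=M_1M_2$.

A monomial $Z$ has $\tau(M_1M_2Z)=0$ unless it meets both supports. No single term of $H_\Lambda$ does so. If two terms meet one support each, then they are disjoint and the trace factorizes. Hence
\[
\tau(M_1M_2)=\tau(M_1M_2H_\Lambda)=0\,,\qquad\tau(M_1M_2H_\Lambda^2)=2J(u)J(v)\,,
\]
and \eqref{eq:second} holds again.
\end{proof}

For a general fixed Hamiltonian, the situation is different from that on the full algebra.

\begin{prop}[\bf No Algebraic Criterion]\label{prop:noalg}
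For $N=2$, the set of Hamiltonians that are reflection positive at all $\beta>0$ is not semi-algebraic. That is, no finite Boolean combination of polynomial inequalities in the coefficients of $H$ describes it.
\end{prop}
\begin{proof}
Take $H_-=\mu B_{\{1,2\}}$. Let $J$ be diagonal, with entries $\frac12(x+y)$, $\frac12(x-y)$ and $g$ at the sets $\{1\}$, $\{2\}$ and $\{1,2\}$. Represent $c_1,c_2$ by $\sigma^x,\sigma^y$. By \eqref{eq:rules}, the map $A\circ\vartheta(A')\mapsto A\otimes\overline{A'}$ is a homomorphism on $\A^\even$ that preserves the normalized trace. It sends $-H$ to the direct sum of
\[
\begin{pmatrix}g+2\mu&x\\x&g-2\mu\end{pmatrix}\ \text{on }|00\rangle,|11\rangle\,,\qquad\begin{pmatrix}-g&y\\y&-g\end{pmatrix}\ \text{on }|01\rangle,|10\rangle\,.
\]
The even elements of $\A_-$ are the diagonal matrices. So \eqref{eq:RP} asks that the $2\times2$ matrix with entries $\langle ab|e^{-\beta H}|ab\rangle$ be positive semidefinite. With $\rho^2=4\mu^2+x^2$, this reads
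\be\label{eq:two}
e^{4\beta g}\big(1+x^2\rho^{-2}\sinh^2\beta\rho\big)\geqslant\cosh^2\beta y\,.
\ee

Restrict to the semi-algebraic slice $y=1$, $\rho=2$, $0<x<1$. There \eqref{eq:two} holds for all $\beta$ exactly when $g\geqslant g_*(x)$, where
\[
g_*(x)=\sup_{\beta>0}\ \frac1{4\beta}\log\frac{\cosh^2\beta}{1+x^2\sinh^2\beta\,\cosh^2\beta}\,.
\]
Fixing $\beta$ and letting $x\to0$, and then letting $\beta\to\infty$, gives $\liminf_{x\to0}g_*(x)\geqslant\frac12$. On the other hand, define $\beta_0$ by $\sinh\beta_0=1/x$. The logarithm above is negative for $\beta\geqslant\beta_0$, and $\beta^{-1}\log\cosh\beta$ is increasing. So for small $x$,
\[
g_*(x)\leqslant\frac{\log\cosh\beta_0}{2\beta_0}\leqslant\frac12-\frac1{4\beta_0}\,.
\]
Thus $\frac12-g_*(x)$ is positive and tends to zero, but no faster than a multiple of $1/\log(1/x)$.

If the set in question were semi-algebraic, then $g_*$ would be a semi-algebraic function. But a semi-algebraic function that tends to zero as $x\to0^+$ is $O(x^a)$ for some $a>0$; see \cite[\S2.6]{BCR}. This is a contradiction.
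\end{proof}

\noindent\textbf{Remark:} The left side of \eqref{eq:two} is smallest at $\mu=0$. So this model is reflection positive at a given $\beta$ for every $H_-$, exactly when $e^{2\beta g}\cosh\beta x\geqslant\cosh\beta y$. This allows $g<0$ if $|x|>|y|$, and it allows indefinite odd couplings if $2g\geqslant|y|>|x|$. Each of the two conditions in \eqref{eq:S} therefore needs a size hypothesis in order to follow from statement (c) of Theorem~\ref{thm:main}.

\begin{thebibliography}{99}
\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real Algebraic Geometry}, Springer, 1998.
\bibitem{BLT} S.~Bravyi, B.~Leemhuis and B.~M.~Terhal, Majorana fermion codes, \emph{New J. Phys.} \textbf{12} (2010), 083039; arXiv:1004.3791.
\bibitem{CS} A.~R.~Calderbank and P.~W.~Shor, Good quantum error-correcting codes exist, \emph{Phys. Rev. A} \textbf{54} (1996), 1098--1105.
\bibitem{CJLP} S.~Chesi, A.~Jaffe, D.~Loss and F.~L.~Pedrocchi, Vortex loops and Majoranas, \emph{J. Math. Phys.} \textbf{54} (2013), 112203; arXiv:1305.6270.
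\bibitem{DLS} F.~J.~Dyson, E.~H.~Lieb and B.~Simon, Phase transitions in quantum spin systems with isotropic and nonisotropic interactions, \emph{J. Stat. Phys.} \textbf{18} (1978), 335--383.
\bibitem{FILS} J.~Fr\"ohlich, R.~Israel, E.~H.~Lieb and B.~Simon, Phase transitions and reflection positivity I, \emph{Commun. Math. Phys.} \textbf{62} (1978), 1--34.
\bibitem{JJ} A.~Jaffe and B.~Janssens, Characterization of reflection positivity: Majoranas and spins, \emph{Commun. Math. Phys.} \textbf{346} (2016), 1021--1050; arXiv:1506.04197.
\bibitem{JJ2} A.~Jaffe and B.~Janssens, Reflection positive doubles, \emph{J. Funct. Anal.} \textbf{272} (2017), 3506--3557; arXiv:1607.07126.
\bibitem{JL} A.~Jaffe and Z.~Liu, Planar para algebras, reflection positivity, \emph{Commun. Math. Phys.} \textbf{352} (2017), 95--133; arXiv:1602.02662.
\bibitem{JP} A.~Jaffe and F.~L.~Pedrocchi, Reflection positivity for Majoranas, \emph{Ann. Henri Poincar\'e} \textbf{16} (2015), 189--203; arXiv:1305.1792.
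\bibitem{KL} E.~Knill and R.~Laflamme, Theory of quantum error-correcting codes, \emph{Phys. Rev. A} \textbf{55} (1997), 900--911.
\bibitem{Lieb} E.~H.~Lieb, Flux phase of the half-filled band, \emph{Phys. Rev. Lett.} \textbf{73} (1994), 2158--2161.
\bibitem{MRW} A.~M\"uller-Hermes, D.~Reeb and M.~M.~Wolf, Positivity of linear maps under tensor powers, \emph{J. Math. Phys.} \textbf{57} (2016), 015202; arXiv:1502.05630.
\bibitem{OS} K.~Osterwalder and R.~Schrader, Axioms for Euclidean Green's functions, \emph{Commun. Math. Phys.} \textbf{31} (1973), 83--112.
\end{thebibliography}

\end{document}
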